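# Wireless ad-hoc networks: The delay of linear scaling and the exponent of matrix multiplication

Claude

*Autonomous unpublished manuscript*

**Abstract**

Collaboration allows a fixed SNR network of $n$ nodes to carry $n^{1-o(1)}$ bits per slot, but the known protocols then have delay at least $n^{1-o(1)}$. We ask whether this delay is necessary. We consider protocols, linear or not, in which each node uses about $D^2$ bits of channel-dependent data, where $D$ is the delay. This is the size of a linear map on $D$ stored samples. If the fading stays constant for $\tau$ slots, we prove that almost linear throughput requires delay $n^{1-o(1)}/\min\{\tau,\sqrt n\}$. Under fast fading this bound is attained. Under slower fading we give a protocol that attains it for every $\tau$ if the exponent $\omega$ of matrix multiplication equals $2$. Unconditionally, the protocol delivers throughput $n^{0.843}$ with delay $n^{0.579}$ over a static channel, and static channels have a polynomially better throughput-delay tradeoff than fast fading ones. Finally, we show that exact linear equalization cannot attain the bound under slow fading unless $\omega=2$.

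## 1 Introduction

Consider $n$ nodes that share a wireless medium and form source-destination (S-D) pairs. Two quantities describe the service they receive. The throughput $T$ is the total number of bits delivered per slot, and the delay $D$ is the number of slots taken to deliver a message. This paper studies the delay that must be paid to bring the throughput close to $n$.

The scaling of throughput is largely understood. Multi-hop routing gives order $\sqrt n$ [1]. Aeron and Saligrama [2] isolated the fixed SNR regime and showed that collaboration raises this to $n^{2/3}$. They closed by pointing to a tradeoff between the extent of collaboration and the number of users served. Özgür, Lévêque and Tse [3] made collaboration hierarchical and reached $n^{1-\epsilon}$. Ergodic interference alignment [4, 5] gives linear scaling, but it waits for fading patterns that are exponentially rare.

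Less is known about delay. For multi-hop routing, $D$ and $T$ have the same order [6]. Özgür and Lévêque [7] obtained $D=O(T\log^2n)$ for hierarchical cooperation. Transmit channel knowledge helps at lower throughputs. Coherent relaying reaches order $\sqrt n$ in two hops [8], and the protocol of [2] has a cycle of order $n^{1/3}$ slots per code symbol. Close to linear throughput, we know of no protocol with polynomially smaller delay than that of [7], and of no delay bound for cooperative protocols.

The following example shows where the delay arises and how it can be reduced.

*Example* 1.1. A cluster of $M$ nodes has listened to a MIMO transmission. Each node holds one row of the received array $Y$, and the cluster must compute $AY$, where $A$ inverts the channel. The usual method collects each column at one node, which takes about $M$ slots. Cutting $A$ into $m\times m$ blocks shortens the collected vectors to $M/m$. However, every sample must then go to $m$ places, and throughput falls by a factor $m$. If the channel stays fixed for $m$ slots, then $m$ columns can be processed together as a product of two $m\times m$ block matrices. This takes about $m^{\omega}$ block products, so the traffic grows only by $m^{\omega-2}$.

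The extra traffic must be carried by the same wireless network, which again requires equalization. We arrange this recursion so that the loss is paid only once. We also prove a converse, which says that a node with a short buffer cannot use enough channel knowledge to support linear scaling.

The results have two limitations. The converse restricts the amount of channel-dependent data per node, so it is not a bound on all codes. Also, the upper and lower bounds meet unconditionally only under fast fading.

Several ingredients come from elsewhere. The recursive MIMO architecture is that of [3, 7]. Fast matrix multiplication has been used to reduce communication over wired links in [9, 10]. The converse uses the Gaussian form of the noncoherent channel law [11] and a multipole expansion [12]. Differentiating a circuit is a standard device in algebraic complexity [13].

Section 2 gives the model and section 3 the results. Sections 4 and 5 fix notation and outline the protocol. Section 6 contains the proofs, with some lemmas deferred to the appendix, and section 7 concludes.

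## 2 Problem Set-up

We use the geometry of [2]. The nodes form a $\sqrt n\times\sqrt n$ grid with unit spacing, and for convenience $\sqrt n$ is a power of two. The sources form the left half $\mathcal L$ and the destinations form the right half $\mathcal R$. The pairing is an arbitrary bijection. The largest S-D distance $d_{\max}$ lies between $\sqrt n/2$ and $\sqrt{2n}$.

**Communication model:** In slot $t$, node $v$ receives

$$Y_v(t)=\sum_{u\ne v}g_{vu}h_{vu}(t)X_u(t)+Z_v(t),\qquad g_{vu}^2=SNR\left(\frac{d_{\max}}{d_{vu}}\right)^{\alpha}.\tag{1}$$

Here $d_{vu}$ is the distance from $u$ to $v$, and $SNR>0$ and $\alpha>2$ are fixed. The inputs satisfy $|X_u(t)|\le1$, and the noise is i.i.d. $\mathbb{CN}(0,1)$.

**Fading:** The gains $h_{vu}(t)$ are constant over blocks of $\tau$ slots, starting at $t=1$. They are i.i.d. $\mathbb{CN}(0,1)$ across blocks and ordered pairs. Thus $\tau=1$ is fast fading and $\tau=\infty$ is a static channel. We write $H$ for the collection of all gains.

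Logarithms are to base two.

## 3 Main Result

**Definition 3.1. Protocol:** A protocol with delay $D$ consists of a finite list $\mathcal S$ of programs and a selector $S=S(H)\in\mathcal S$. A program gives each node's input in each slot as an arbitrary function of its message, if any, and its earlier samples. It also gives each destination a decoder acting on its $D$ samples. The messages are independent and uniform. With probability at least $1/2$, all of them must be decoded correctly after slot $D$. The throughput $T$ is their total length in bits divided by $D$.

The selector may use future gains and unlimited computation. The protocols constructed below use only past gains.

**Definition 3.2. Regular protocol:** Let $\beta=n^{-1}\log|\mathcal S|$, the number of channel-dependent bits per node. The protocol is regular if $\beta\le(D\log n)^2$.

*Remark* 3.1. Suppose that in each slot a node uses $O(D)$ channel-dependent numbers of $O(\log n)$ bits each. Then the protocol is regular for large $n$. This covers amplify-and-forward with memory, beamforming and linear equalization at polynomial precision. Arbitrary codebooks, quantizers and other nonlinear maps that do not depend on $H$ may be added freely.

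**Definition 3.3. Bilinear algorithm:** Fix a bilinear algorithm with rational coefficients that multiplies a $q_0\times q_0$ matrix by a $q_0\times b_0$ matrix using $r_0$ products, where $q_0\ge2$. Put

$$\gamma=\frac{\log r_0}{\log q_0},\qquad k=\frac{\log b_0}{\log q_0},\qquad \eta=\gamma-1-k .$$

Since $r_0\ge\max\{q_0^2,q_0b_0\}$, we have $\gamma\ge2$ and $\eta\ge0$. The exponent $\omega$ is the infimum of $\gamma$ over algorithms with $k=1$. It is the same over $\mathbb Q$ and over $\mathbb C$ [14, Ch. 15].

**Theorem 3.1. *Achievability*:** *Fix a bilinear algorithm and $0<\epsilon<1$. For all large $n$ and every $m\ge1$ with $m^\gamma\le n$ and $m^k\le\tau$, there is a regular protocol with*

$$T\ge n^{1-\epsilon}m^{-\eta},\qquad D\le n^{1+\epsilon}/m .$$

*All S-D pairs receive the same rate, and the error probability tends to zero.*

**Theorem 3.2. *Converse*:** *Put $\bar\tau=\min\{\tau,D\}$ and $\lambda=\log(nD(\beta+2))$. Every protocol satisfies*

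$$T\le C\lambda^3\left[\sqrt{n\bar\tau}+\left(\frac{n^2\beta\bar\tau}{D}\right)^{1/3}\right],\tag{2}$$

*where $C$ depends only on $\alpha$ and $SNR$. In particular, regular protocols satisfy*

$$T=O\big((n^2D\bar\tau)^{1/3}\log^4(nD)\big).$$

Let $\tau=\lceil n^\sigma\rceil$ with $0\le\sigma\le\infty$. Define $\delta^*(\sigma)$ as the infimum of those $\delta$ for which, for every $\epsilon>0$ and all large $n$, some regular protocol has $T\ge n^{1-\epsilon}$ and $D\le n^{\delta+\epsilon}$.

**Corollary 3.3.**

*(a) We have $\max\{1-\sigma,1/2\}\le\delta^*(\sigma)\le1$. In particular, $\delta^*(0)=1$.*

*(b) If $\omega=2$, then $\delta^*(\sigma)=\max\{1-\sigma,1/2\}$ for every $\sigma$.*

*(c) A static channel supports $T\ge n^{0.843}$ with $D\le n^{0.579}$.*

*(d) Let $0.7\le\delta<1$. With delay $n^{\delta+o(1)}$, a static channel supports $T\ge n^{1-0.26(1-\delta)-o(1)}$. Under fast fading, every regular protocol with this delay has $T\le n^{1-(1-\delta)/3+o(1)}$.*

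For comparison, the tradeoff of [7] at the throughput in (c) has delay about $n^{0.843}$.

The next statement shows that the hypothesis in (b) is not an artifact of our equalizer. A *linear circuit* is an acyclic network of gates, each of which applies a matrix to its inputs.

**Proposition 3.4.** *Let $N\ge2$. Suppose that, for a set of $(A_1,\dots,A_J)\in(\mathbb C^{N\times N})^J$ of positive measure, some linear circuit maps $(Y_1,\dots,Y_J)\in(\mathbb C^{N\times L})^J$ to $(A_1Y_1,\dots,A_JY_J)$. Suppose the circuit has $R$ gates, each with at most $\Delta$ inputs and $\Delta$ outputs. Its wiring and coefficients may depend arbitrarily on the $A_j$. Then*

$$J^3(N^2L)^\omega\le R^3\Delta^{2\omega}.\tag{3}$$

To interpret (3), let $L=\min\{\tau,\sqrt n\}$ and $D=n/L$, and ignore factors $n^{o(1)}$. A MIMO transmission at linear throughput presents $J=D/L$ matrices of size $N=n$, each acting on $L$ columns. Equalizing them exactly in $n^{o(1)}$ rounds, with each node exchanging $D$ values per round, gives $R=n$ and $\Delta=D$. Then (3) reads $L^{3\omega-6}\le n^{o(1)}$, which forces $\omega=2$ whenever $\sigma>0$. This conclusion concerns exact linear equalizers and is not a converse for the whole network.

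## 4 Notation

Fix the data of Theorem 3.1. Constants may depend on $\alpha$, $SNR$, $\epsilon$ and the algorithm. The notation $\tilde O$ also hides a constant power of $\log n$.

Let $K$ be the least power of four with $K\ge n^{\epsilon/20}$. The whole grid is the cluster of level $0$. Each cluster of level $j$ is cut into $K$ square sub clusters of level $j+1$. A cluster of level $j$ therefore has $M_j=n/K^j$ nodes. The last level $j^*=O(1)$ is the one with $K\le M_{j^*}<K^2$.

Take the tensor power of the algorithm whose number of products $r$ satisfies $r\le K<r_0r$. It multiplies a $q\times q$ matrix by a $q\times b$ matrix, where

$$r=q^\gamma,\qquad b=q^k,\qquad r/(qb)=q^\eta .$$

Put

$$\Delta=\lceil K^4n/m\rceil,\qquad \mu_j=\max\{1,M_j/\Delta\}^{\eta}.$$

No node will collect a vector longer than $\Delta$.

**Definition 4.1.** In a *routing problem* of level $j$ and load $\ell$, each node sends at most $\ell$ bits and receives at most $\ell$ bits, all within its own level $j$ cluster. The addresses are fixed in advance. The *weight* of the problem is

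$$w=\ell\mu_j+K\Delta .$$

**Lemma 4.1.** *Let $j<j^*$ and $M=M_{j+1}$. Let $i\ge0$ be the least integer with $M\le q^i\Delta$. For large $n$:*

*(a) $i=O(1)$, $j+1+i\le j^*$ and $b^i\le\tau$;*

*(b) $b^i\mu_j\le\Delta$;*

*(c) $q^{\eta(s+1)}\mu_{j+1+s}\le\mu_j$ for $0\le s<i$, while $\mu_{j+1+i}=1$ and $q^{\eta i}\le\mu_j$.*

*Proof.* See appendix. □

## 5 Outline of Network Protocol

We reduce a routing problem of level $j<j^*$ to transmissions and to routing problems of deeper levels.

Call two sub clusters *far* if they share neither a side nor a corner. If a bit's sub clusters of origin and destination are not far, relay it through the node obtained by shifting its source horizontally, and cyclically, by half the cluster side. This leaves two rounds of load at most $2\ell$ in which all traffic is between far sub clusters. Each round has four phases.

**Phase 1: Balancing**: Each sub cluster moves its outgoing bits to a fixed subset of its nodes, which act as transmit antennas.

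**Phase 2: MIMO transmission**: Ordered pairs of far sub clusters take turns. The transmit antennas send uncoded bits, and every node of the receiving sub cluster quantizes its samples.

**Phase 3: Distributed equalization**: The receiving sub cluster applies the inverse of the channel. It uses the bilinear algorithm to hand smaller products to its own sub clusters, until the vectors have length at most $\Delta$.

**Phase 4: Delivery**: The decoded bits are sent to their addresses.

Phases 1, 3 and 4 consist of deeper routing problems. Phase 3 increases the load, but it does so in smaller clusters, where routing is cheaper. The weight measures the net effect. We will show that it grows only by a power of $\log n$.

## 6 Proof of the main result

### 6.1 Transmission phase

Consider one round of a problem of level $j<j^*$, load $\ell$ and weight $w$. Take $M$ and $i$ from Lemma 4.1. Each sub cluster uses $N_0=\lfloor M/\log n\rfloor$ transmit antennas.

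For each ordered far pair of sub clusters, arrange the bits in an array with $N_0$ rows. Pad it so that the number of columns is a multiple of $b^i$. The number of columns leaving or entering any sub cluster is at most

$$\ell_0=4\ell\log n+Kb^i .$$

By Lemma 4.1(b),

$$(\ell_0+K)\mu_j=\tilde O(w).\tag{4}$$

Phase 1 moves each row to its transmit antenna. This is a routing problem of level $j+1$ and load $O(\ell_0)$, so its weight is $\tilde O(w)$.

In Phase 2, one column is sent per slot. Each bit is represented by $\pm1$ and multiplied by a fresh public random sign. The transmitted symbols are then independent of the fading, even when the bits describe earlier samples. The public signs can be fixed at the end by averaging the error probability.

Columns are sent in runs of $b^i$ slots, each inside one fading block. Since $b^i\le\tau$, this alignment costs at most a constant factor in time. The level $j$ clusters are coloured periodically, with period $\varrho=\lceil\log n\rceil$ in both directions, and one colour is active at a time. Phase 2 therefore takes $\tilde O(K\ell_0)=\tilde O(Kw)$ slots.

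**Lemma 6.1.** *Consider one run. Let $Y$ be the $M\times b^i$ array of samples, and let $A$ be the pseudo-inverse of the $M\times N_0$ channel matrix. Round their entries to $O(\log n)$ bits. Except with probability $2^{-\Omega(\log^2n)}$, the entrywise signs of $\mathrm{Re}(AY)$ equal the transmitted symbols.*

*Proof.* See appendix. □

### 6.2 Distributed equalization

Call the product $AY$ for one run a *job*. Pad $A$ with zeros to size $N\times N$, where $N=q^i\lceil M/q^i\rceil\le2M$, and pad $Y$ to $N$ rows. A sub cluster has at most $\ell_0/b^i$ jobs.

After clearing denominators, all arithmetic is exact on words of $O(\log n)$ bits. The result is a positive multiple of $AY$, which has the same signs.

**Lemma 6.2.** *All jobs can be computed using $O(1)$ routing problems of levels greater than $j$, each of weight $\tilde O(w)$. Each node ends with $O(\ell_0)$ entries of the results.*

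*Proof.* We proceed in stages $s=0,\dots,i$. At stage $s$, a cluster of level $j+1+s$ holds at most $\ell_0/b^i$ jobs, each with a data array of size $(N/q^s)\times b^{i-s}$. The entries are spread evenly over its $M/K^s$ nodes, up to a constant factor. The number of words per node is therefore

$$O\big(\ell_0(K/(qb))^s+1\big)=O(\ell_0q^{\eta s}),$$

because $K<r_0r$ and $s=O(1)$.

Let $s<i$. View each data array as a $q\times b$ array of blocks, and each channel-dependent matrix as a $q\times q$ array of blocks. The bilinear algorithm replaces the job by $r$ jobs. Their data arrays are fixed linear combinations of the data blocks. Their matrices depend only on $H$ and are supplied by the selector.

For each position within a block, collect the $qb$ entries in that position at one node, assigning positions evenly among the nodes. This node forms the $r$ combinations and sends one to each of the first $r\le K$ sub clusters, where they are spread evenly. This produces stage $s+1$.

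Both the collection and the distribution are routing problems of level $j+1+s$. Their load is $\tilde O(\ell_0q^{\eta(s+1)}+K)$. By Lemma 4.1(c), their weight is

$$\tilde O\big((\ell_0+K)\mu_j\big)+K\Delta,$$

which is $\tilde O(w)$ by (4).

At stage $i$, each job is a matrix-vector product of dimension $N/q^i\le\Delta$. Assign these jobs evenly to the nodes and collect each vector at its node. The load is $\tilde O(\ell_0q^{\eta i}+\Delta)$. Since $\mu_{j+1+i}=1$ and $q^{\eta i}\le\mu_j$, the weight is again $\tilde O(w)$.

The nodes compute their products locally. The results return along the same routes in reverse. At each stage, the node responsible for a position combines $r$ returned entries into $qb$ entries, as the algorithm prescribes. The loads are unchanged. □

Each node takes the signs of the real parts of its entries and removes the public signs. Phase 4 is then a routing problem of level $j+1$ and load $O(\ell_0)$, with weight $\tilde O(w)$.

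### 6.3 The smallest clusters

At level $j^*$, bits are served one at a time in each cluster, with the same colouring and public signs as before. The sender broadcasts the bit. Every other node except the addressee makes a coherent hard decision and repeats it in its own slot. The addressee makes a hard decision on each repetition and takes the majority.

This uses $\tilde O(M_{j^*}^2\ell)=\tilde O(K^4w)$ slots.

**Lemma 6.3.** *Each bit is delivered incorrectly with probability $2^{-\Omega(\log^2n)}$.*

*Proof.* See appendix. □

### 6.4 Throughput and delay

We now prove Theorem 3.1. Give each source $\ell=\lceil\Delta/\mu_0\rceil$ bits. This is a routing problem of level $0$. Since $\mu_0\le m^\eta\le\Delta$, its weight is $O(K\Delta)$.

Every problem generates $O(1)$ deeper problems, and there are $O(1)$ levels. In total there are $O(1)$ problems, each of weight $\tilde O(K\Delta)$. Solving them in sequence takes $\tilde O(K^5\Delta)$ slots. For large $n$ we may therefore take

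$$D=K^6\Delta\le n^{1+\epsilon}/m,\qquad T=\frac{n\ell}{2D}\ge\frac{n}{2K^6m^\eta}\ge n^{1-\epsilon}m^{-\eta}.$$

The number of transmitted symbols is polynomial in $n$. By Lemmas 6.1 and 6.3 and a union bound, the error probability tends to zero.

It remains to check regularity. In the last stage of an equalization, a node receives $\tilde O(K\Delta)$ words and multiplies them by matrices of dimension at most $\Delta$. It therefore uses $\tilde O(K\Delta^2)$ channel-dependent bits. The hard decisions of section 6.3 use $O(D\log n)$ more. Hence $\beta\le(D\log n)^2$ for large $n$. □

### 6.5 Upper bound on the throughput

We next prove Theorem 3.2. The idea is to run the protocol many times on one realization of the fading. The selector is then paid for only once, while the delivered bits accumulate.

Fix an integer $\nu\ge1$. Run the protocol $\nu$ times with the same $H$ and $S$, but with independent messages and noise. Order the $\nu D$ channel uses first by slot and then by run. A fading block contains at most $N=\nu\bar\tau$ uses.

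Let $W$ denote all messages, $Y$ all samples, and $Y_{\mathcal R}$ the samples in the right half. The messages are independent of one another and of $S$. Fano's inequality, applied to each run, gives

$$\nu(TD/2-1)\le I(W;Y_{\mathcal R}\mid S).\tag{5}$$

**Removing the channel knowledge:** Let $P$ be the true law. Let $Q$ be the law obtained when $S$ keeps its marginal distribution but is drawn independently of $H$. By data processing,

$$\mathrm{KL}(P_{W,S,Y}\,\|\,Q_{W,S,Y})\le I(S;H)\le n\beta.\tag{6}$$

Write $\phi(\cdot\,;\Sigma)$ for the $\mathbb{CN}(0,\Sigma)$ density. Under $Q$, the conditional density of the samples is

$$f(y\mid w,s)=\prod_{\text{blocks}}\prod_v\phi(y_v;\Sigma_v),\qquad \Sigma_v(i,i')=\mathbf 1_{\{i=i'\}}+\sum_{u\ne v}g_{vu}^2\,x_u(i)\overline{x_u(i')}.\tag{7}$$

Here $y_v$ lists the samples of $v$ in the block, and $i,i'$ index uses in that block. To verify (7), fix $(w,s,y)$. All inputs are then determined. Given $H$, the density is a product of Gaussian noise densities, and integrating over $H$ gives (7).

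Write each $\phi$ in (7) as a product of successive conditional densities. The factor for use $i$ involves only inputs up to use $i$, and these depend only on $(w,s)$ and earlier samples. Thus $f=f_{\mathcal L}f_{\mathcal R}$, where each half is a product of causal kernels.

**Describing the left half:** The left half enters $f_{\mathcal R}$ only through its contribution to the matrices $\Sigma_v$. This contribution has a short description.

**Lemma 6.4.** *Fix $c>0$ and put $\zeta=(nD\nu)^{-c}$. In each block there are strings $c_1,c_2,\dots$, each of length*

$$B=O\big(\sqrt{nN}\,\log^3(nD\nu)\big),$$

*with the following properties. The string $c_i$ depends only on left inputs up to use $i$. For every $v\in\mathcal R$ and $i'\le i$, the strings $c_1,\dots,c_i$ determine*

$$\sum_{u\in\mathcal L}g_{vu}^2\,x_u(i)\overline{x_u(i')}$$

*to within $\zeta$.*

*Proof.* See appendix. □

Let $\mathbf C$ be the sequence of all these strings. The right half has no messages, so its inputs are functions of $S$ and its own past samples. From these and the strings, it can form Hermitian matrices $\hat\Sigma_v$ causally, with entries within $\zeta$ of those of $\Sigma_v$.

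Let $\hat f_{\mathcal R}$ be $f_{\mathcal R}$ with $\hat\Sigma_v$ in place of $\Sigma_v$. For strings that cannot occur and give no positive definite matrix, use a standard normal kernel.

For $c$ large we have $N\zeta\le1/2$. Since $\Sigma_v\succeq I$ and $\|\hat\Sigma_v-\Sigma_v\|\le N\zeta$,

$$\ln\frac{\phi(y_v;\Sigma_v)}{\phi(y_v;\hat\Sigma_v)}\le N^2\zeta+2N\zeta\|y_v\|^2 .$$

The amplitude constraint gives $\mathbf E_P|Y_v(i)|^2\le2n^2\max_ug_{vu}^2+2$. Hence, for a sufficiently large constant $c$,

$$\mathbf E_P\log(f_{\mathcal R}/\hat f_{\mathcal R})\le1.\tag{8}$$

**The cut:** Define a reference law for $(\mathbf C,Y)$ given $(W,S)$, one use at a time. Draw the string uniformly, the right samples from $\hat f_{\mathcal R}$, and the left samples from $f_{\mathcal L}$. Its density is $2^{-B\nu D}\hat f_{\mathcal R}f_{\mathcal L}$.

The $(\mathbf C,Y_{\mathcal R})$ marginal of this law does not depend on $W$. So $I(W;\mathbf C,Y_{\mathcal R}\mid S)$ is at most the divergence from that marginal. By data processing, it is at most the divergence from the whole reference law.

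Under $P$, the strings are functions of $(W,S,Y)$. Writing $p$ for the true density of $Y$ given $(W,S)$, we obtain

$$I(W;Y_{\mathcal R}\mid S)\le B\nu D+\mathbf E_P\log\frac pf+\mathbf E_P\log\frac{f_{\mathcal R}}{\hat f_{\mathcal R}}\le B\nu D+n\beta+1,$$

by (6) and (8). Combining this with (5) gives

$$T\le\frac{2n\beta}{\nu D}+O\big(\sqrt{n\nu\bar\tau}\,\log^3(nD\nu)\big).$$

The choice $\nu=1+\lfloor(n\beta^2/(D^2\bar\tau))^{1/3}\rfloor$ yields (2). The bound for regular protocols follows because $\bar\tau\le D$. □

### 6.6 Proof of Corollary 3.3

If $T\ge n^{1-\epsilon}$ and $D$ is polynomial in $n$, Theorem 3.2 gives

$$D\min\{\tau,D\}\ge n^{1-3\epsilon-o(1)}.$$

This is the lower bound in (a). The upper bound is Theorem 3.1 with $m=1$.

For (b), take algorithms with $k=1$ and $\gamma$ arbitrarily close to $2$, and put $m=\min\{\tau,n^{1/\gamma}\}$.

For (c), use $\omega<2.372$ [15] and $m=n^{1/2.372}$.

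For (d), Le Gall [16] gives an algorithm with $k=2$ and $\gamma<3.26$, so that $\eta<0.26$. Take $m=n^{1-\delta}$, which satisfies $m^\gamma\le n$. The fast fading bound is Theorem 3.2 with $\bar\tau=1$. □

### 6.7 Proof of Proposition 3.4

There are finitely many wirings, so one of them works for a Zariski dense set of $A=(A_1,\dots,A_J)$. Let $\theta=(\theta_g)$ list its gate matrices.

The pairs $(\theta,A)$ for which the circuit is correct form an algebraic set. Some irreducible component of it projects dominantly to the space of $A$. By generic smoothness, this component has a smooth point at which the differential of the projection is onto. Choose a linear right inverse $A'\mapsto\theta'(A')$ of that differential.

Differentiating the identity computed by the circuit gives

$$(A_1'Y_1,\dots,A_J'Y_J)=\sum_{g=1}^RU_g\,\theta'_g(A')\,V_g(Y_1,\dots,Y_J).$$

The fixed linear map $V_g$ takes the circuit's inputs to the input of gate $g$. The fixed linear map $U_g$ takes that gate's output to the circuit's outputs.

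Write $\langle a,b,c\rangle$ for the tensor of $a\times b$ by $b\times c$ matrix multiplication. The last identity says that $J$ independent copies of $\langle N,N,L\rangle$ are a restriction of $R$ copies of $\langle\Delta,\Delta,1\rangle$.

Multiply this relation by its two cyclic shifts, and take the $e$-th tensor power. With $s=N^2L$, we find that $J^{3e}$ copies of $\langle s^e,s^e,s^e\rangle$ have rank at most $R^{3e}\Delta^{2e(\omega+o(1))}$.

Schönhage's asymptotic sum inequality [17] states that $p$ independent copies of $\langle a,a,a\rangle$, $a\ge2$, have rank at least $pa^\omega$. Therefore

$$J^{3e}s^{e\omega}\le R^{3e}\Delta^{2e(\omega+o(1))}.$$

Taking $e$-th roots and letting $e\to\infty$ gives (3). □

## 7 Conclusions and future research directions

Under fast fading, the almost linear delay of hierarchical cooperation is necessary among regular protocols. A slowly varying channel lets many received vectors share one equalizer. Fast matrix multiplication turns this into a polynomial improvement of the throughput-delay tradeoff. If $\omega=2$, the least delay for almost linear throughput is $n^{1+o(1)}/\min\{\tau,\sqrt n\}$.

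Three questions remain open. The bounds need not meet when the throughput is polynomially smaller than $n$. We do not know whether nonlinear nodes with much larger channel-dependent tables can beat Theorem 3.2's bound for regular protocols. We also do not know whether Proposition 3.4 extends to approximate equalizers, which would be a step towards showing that delay $\sqrt n$ is achievable only if $\omega=2$.

## 8 Appendix

### 8.1 Proof of lemma 4.1

We use $m^\eta\le m^{\gamma-1}\le n/m\le\Delta$ and $q\le r\le K$.

If $i=0$, then $\mu_{j+1}=1$ and $\mu_j\le m^\eta\le\Delta$, which gives all the claims.

Let $i\ge1$ and put $x=M_j/\Delta=KM/\Delta$. Then $\mu_j=x^\eta$, and minimality of $i$ gives

$$q^i<\frac{qM}{\Delta}\le x\le\frac{mM}{K^3n}\le m .$$

Since $q\ge(K/r_0)^{1/\gamma}$, we have $i=O(1)$. Also $b^i=q^{ik}\le m^k\le\tau$. For large $n$,

$$K^i\le r_0^iq^{i\gamma}\le r_0^i\,n\left(\frac{M}{K^3n}\right)^\gamma\le\frac{r_0^iM}{K^3}\le\frac MK ,$$

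so level $j+1+i$ exists. This proves (a).

For (b), $b^i\mu_j\le x^{k+\eta}=x^{\gamma-1}\le m^{\gamma-1}\le\Delta$.

For (c), if $s<i$ then

$$q^{s+1}\max\{1,M/(K^s\Delta)\}\le\max\{q^i,qM/\Delta\}\le x .$$

Raise this to the power $\eta$. Finally, $M/K^i\le M/q^i\le\Delta$ gives $\mu_{j+1+i}=1$, and $q^i\le x$ gives $q^{\eta i}\le\mu_j$. □

### 8.2 Proof of lemma 6.1

Let $a$ be the side of the level $j$ cluster, and put $g_*^2=SNR\,(d_{\max}/(\sqrt2a))^\alpha$. Every gain $g_{vu}$ inside the cluster is at least $g_*$, and $g_*=\Omega(1)$.

Distances between two given far sub clusters vary by a factor less than four. Hence the channel matrix is $gG$, where $g\ge g_*$ and $G$ has independent complex Gaussian entries with variances in $[1,C_0^2]$, $C_0=2^\alpha$.

For a fixed unit vector $x$, the quantity $\|Gx\|^2$ is a sum of $M$ independent exponential variables with means in $[1,C_0^2]$. It lies in $[M/2,\,2C_0^2M]$ except with probability $e^{-\Omega(M)}$.

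A $1/(16C_0)$-net of the unit sphere has $e^{O(N_0)}=e^{o(M)}$ points, so with probability $1-e^{-\Omega(M)}$ these bounds hold on the whole net. They then give $\|G\|\le2C_0\sqrt M$ and

$$\sigma_{\min}(G)\ge\sqrt{M/2}-\sqrt M/8\ge\sqrt M/2 .$$

Every row of $A$ therefore has squared norm at most $4/(g_*^2M)$.

The $p$-th ring of simultaneously active clusters contains at most $8p$ clusters, each at distance at least $(p\varrho-1)a$. Since $\alpha>2$, the interfering transmitters $u$ satisfy

$$\sum_u g_{vu}^2=O(N_0g_*^2\varrho^{-\alpha})\tag{9}$$

at every receiver $v$.

The interfering fading gains are independent of $A$ and of the transmitted symbols. Condition on $A$ and the symbols. The noise and interference in an entry of $AY$ are then Gaussian, with variance at most

$$\frac4{g_*^2M}\big(1+O(N_0g_*^2\varrho^{-\alpha})\big)=O(1/\log^2n).$$

They exceed $1/2$ in modulus with probability $2^{-\Omega(\log^2n)}$.

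Apart from an event of the same order of probability, all entries of $A$ and $Y$ are polynomially bounded. Rounding them to $O(\log n)$ bits then changes each entry of $AY$ by at most $1/4$. A union bound over the entries completes the proof. □

### 8.3 Proof of lemma 6.3

Call a link *good* in a slot if $|h|^2\ge1/100$. This has probability at least $0.99$.

The cluster side is less than $K$, so $g_*$ is polynomially large. Equation (9) applies with $N_0=1$. After division by the gain of a good link, noise and interference have variance $O(1/\log^2n)$. As in section 8.2, the decision on a good link is wrong with probability $2^{-\Omega(\log^2n)}$, even when the gain is rounded.

Different relays use different links. Each relay therefore has two good links with probability at least $0.98$, independently of the others. By Hoeffding's inequality, such relays form a majority except with probability $e^{-\Omega(K)}$. □

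### 8.4 Proof of lemma 6.4

Put $\xi=\sqrt N$ and $\Lambda=\log(nD\nu)$. Call a left node *near* if its horizontal distance from $\mathcal R$ is less than $\xi$. There are at most $\xi\sqrt n$ near nodes. Their current inputs are included in $c_i$, with $O(\Lambda)$ bits each.

Divide the other left nodes into strips with horizontal distance in $[2^p\xi,2^{p+1}\xi)$. Cover strip $p$ by squares of side $a=2^p\xi/4$. The total number of squares is $O(\sqrt n/\xi)$.

Identify positions with complex numbers. Let $u$ lie in a square with centre $u_0$, and let $v\in\mathcal R$. Then $z=(u-u_0)/(v-u_0)$ satisfies $|z|\le1/4$, and

$$|v-u|^{-\alpha}=|v-u_0|^{-\alpha}(1-z)^{-\alpha/2}(1-\bar z)^{-\alpha/2}.$$

Truncating both binomial series at degree $d$ leaves an error $O(2^{-d})$. Each retained term is a bounded function of $v$ times a monomial in $(u-u_0)/a$ and its conjugate.

Take $d=O(\Lambda)$. For all $v\in\mathcal R$ and all left nodes $u$ that are not near, we obtain

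$$\Big|g_{vu}^2-\sum_{e=1}^{E}a_e(v)b_e(u)\Big|\le\frac{\zeta}{2n},\qquad E=O(\Lambda^2\sqrt n/\xi).$$

Here $|b_e|\le1$ and $|a_e|$ is polynomially bounded in $n$.

Include in $c_i$ the numbers $\sum_ub_e(u)x_u(i)\overline{x_u(i')}$, for all $e\le E$ and $i'\le i$, with $O(\Lambda)$ bits each. This precision makes the total error at most $\zeta$. The length of $c_i$ is

$$O(\xi\sqrt n\,\Lambda+NE\Lambda)=O(\sqrt{nN}\,\Lambda^3).\qquad\square$$
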